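\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Hecke module theorem\\ for the non-split Bessel functional on $\GSp(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grodzicki proved that, if the non-split Bessel model of the universal principal series of $\GSp(2n)$ is unique, then the Bessel functional is a map of Iwahori--Hecke modules into a module induced from a linear character. We give a short proof, for all $n$, by summing over three sets of cosets. It uses no intertwining operators, Jacquet modules or Bruhat filtrations. The proof also identifies the exact condition for the conclusion to hold: a compact group must act transitively on a finite flag variety. This condition is immediate in the unramified non-split case of $\GSp(4)$. For $n\ge3$ it always fails, and so does the uniqueness hypothesis.
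\end{abstract}

\section{Introduction}

Let $\HH$ be the Iwahori--Hecke algebra of $\GSp(2n)$ over a $p$-adic field, and let $\HH_0$ be its finite Hecke algebra. Let $\ve$ be the character of $\HH_0$ equal to $q$ on the short simple roots and to $-1$ on the long one. The Iwahori-fixed vectors of the universal principal series form a free $\HH$-module of rank one. The main theorem of Grodzicki \cite[Theorem 1.3]{Gr} assumes that the Bessel model is unique. It concludes that on these vectors the Bessel functional is the map
\[
\HH\longrightarrow \HH\otimes_{\HH_0}\ve,\qquad h\longmapsto h\cdot\pi^{\rho_\ve^\vee}.
\]

\paragraph{Previous work.}
Two methods are known for results of this kind.

The first uses uniqueness to obtain a functional equation under each simple intertwining operator. One computes the constants in these equations, expresses the intertwining operators through $\HH$, and compares the result with the Bernstein relation. Brubaker, Bump and Friedberg \cite{BBF} treated the spherical functional, the Whittaker functional and the Bessel functional of $\SO(2n+1)$ in this way, building on \cite{CaSh,BFF,BBL}. Grodzicki's proof follows the same method. For $\GSp(4)$ it relies on the uniqueness theorem of Novodvorsky and Piatetski-Shapiro \cite{NPS}. For $n>2$ uniqueness is left as a conjecture.

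The second and simpler method is due to Chan and Savin \cite{CS1,CS2}. In \cite{CS2} they determine the whole Iwahori component of the compactly induced Bessel space of $\SO(2n+1)$, in odd residual characteristic. This includes $\SO(5)=\mathrm{PGSp}(4)$. They compute a Jacquet module by a Bruhat filtration and identify it with the space of Iwahori-fixed vectors. They then find a generator and calculate the action of $\HH_0$ on it. Luo has recently extended the Whittaker case to all connected reductive groups \cite{Luo1}, and has derived the Casselman--Shalika formula without intertwining operators \cite{Luo2}.

\paragraph{What is new.}
We prove Grodzicki's theorem for all $n$ (Theorem~\ref{main}) without the machinery of either method. After translation by one torus element, a Bessel functional is visibly an eigenfunctional for the \emph{right} action of $\HH_0$. One Hecke operator undoes the translation, and the theorem follows. This argument is Section~\ref{sec:hecke}.

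Section~\ref{sec:integral} constructs the Bessel integral and supplies the one group-theoretic fact that the argument needs, so no result of \cite{Gr} is used. The only representation theory quoted in the proof is the standard description of $\HH$ that underlies the statement. Even the Bernstein relation is not needed.

We also determine exactly when the conclusion holds (Theorem~\ref{scope}). This removes the appeal to \cite{NPS} for $n=2$. For $n\ge3$ it shows that the hypothesis of Theorem~\ref{main} is never satisfied. The proof of Theorem~\ref{main} is uniform in $n$ and does not use this last fact.

\paragraph{Borrowed ideas.}
Using a character of conductor $\pp$ to obtain an $\HH_0$-eigenvector is an idea we take from Chan and Savin. Step~1 below is a dual form of their eigenvector lemma, with a shorter proof. Passing between conductors $\pp$ and $\oo$ is a standard device; see for example \cite{Luo2}. Stable integrals appear in \cite{CaSh}. The averaging in Lemma~\ref{stable} is a variant of the familiar averaging over a torus, as in \cite{Wa}.

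\section{Notation and statements}\label{sec:notation}

\paragraph{The group.}
Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\oo$, maximal ideal $\pp=(\pi)$ and residue field $\mathbb F_q$. Let $n\ge 2$, and let $G=\GSp(2n,F)$ be defined by the form $\left(\begin{smallmatrix}0&-1_n\\1_n&0\end{smallmatrix}\right)$. These are the coordinates of \cite{Gr} with the last $n$ basis vectors listed in reverse order. Put
\[
m(g,\lambda)=\begin{pmatrix}g&0\\0&\lambda\,{}^tg^{-1}\end{pmatrix},\qquad
u(X)=\begin{pmatrix}1&0\\X&1\end{pmatrix}
\qquad (g\in\GL_n(F),\ \lambda\in F^\times,\ X\in\Sym_n(F)).
\]
These elements form groups $L$ and $N$ respectively, and
\begin{equation}\label{conj}
m(g,\lambda)^{-1}\,u(X)\,m(g,\lambda)=u(\lambda^{-1}\,{}^tgXg).
\end{equation}
Let $P\supset L$ be the block upper triangular parabolic subgroup, so that $P\cap N=1$. Let $B=TU\subset P$ be the Borel subgroup whose upper left block is upper triangular, with $T$ diagonal. The short simple roots $\alpha_1,\dots,\alpha_{n-1}$ are those of $L$. For the long simple root we have $x_{-\alpha_n}(t)=u(tE_{nn})$. Write $s_i$ for the simple reflections and $Z$ for the centre of $G$.

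Let $K=G(\oo)$, and let $J\subset K$ be the Iwahori subgroup attached to $B$. Set
\[
K_L=K\cap L,\qquad J_L=J\cap L,\qquad J_P=J\cap P,\qquad J_N=J\cap N=u(\Sym_n(\pp)).
\]
Block elimination gives the Iwahori factorization $J=J_NJ_P=J_PJ_N$. Let $\nu$ be the dominant cocharacter with
\[
a:=\nu(\pi)=\diag(\pi 1_n,1_n).
\]
Then $a$ is central in $L$, $\ au(X)a^{-1}=u(\pi^{-1}X)$, and $aJ_Pa^{-1}\subset J$.

\paragraph{The Hecke algebra.}
Let $R=\mathbb C[X_*(T)]$, with basis $e^\mu$ (written $\pi^\mu$ in \cite{Gr}). The universal principal series $I$ consists of the locally constant functions $\phi:G\to R$ such that
\[
\phi(\mu(\pi)bg)=\delta_B(\mu(\pi))^{1/2}e^{-\mu}\phi(g)\qquad(\mu\in X_*(T),\ b\in T(\oo)U).
\]
The group acts by $(x\phi)(g)=\phi(gx)$. Let $\phi_1\in I^J$ be the function supported on $BJ$ and equal to $1$ on $J$. The algebra $\HH=C_c(J\backslash G/J)$, with $\vol(J)=1$, acts on $I^J$ on the right by convolution:
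\begin{equation}\label{conv}
\phi*1_{JgJ}=\sum_{x\in Jg^{-1}J/J}x\phi .
\end{equation}
The subalgebra $\HH_0$ is generated by the $T_i=1_{Js_iJ}$. We use three standard facts \cite[\S\S1.5--1.7]{HKP}.
\begin{itemize}
\item[(H1)] The map $h\mapsto\phi_1*h$ is a bijection $\HH\to I^J$. Hence $R$ embeds in $\HH$ by the rule $\phi_1*r=r\phi_1$.
\item[(H2)] Multiplication $R\otimes_{\mathbb C}\HH_0\to\HH$ is a bijection.
\item[(H3)] For dominant $\mu$, the element $e^\mu\in\HH$ is a positive multiple of $1_{J\mu(\pi)J}$.
\end{itemize}
Let $\ve(T_i)=q$ for $i<n$ and $\ve(T_n)=-1$. By (H2) we may identify $V_\ve=\HH\otimes_{\HH_0}\ve$ with $R$ through $r\otimes1\mapsto r$. We write $h\cdot f$ for the resulting action of $\HH$ on $R$. Thus
\begin{equation}\label{induced}
(rh_0)\cdot 1=\ve(h_0)\,r\qquad(r\in R,\ h_0\in\HH_0).
\end{equation}
This is the action used in \cite[\S4.3]{Gr}.

\paragraph{The Bessel functional.}
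Let $\psi_0$ be a character of $F$ that is trivial on $\oo$ but not on $\pp^{-1}$. As in \cite[\S3.1]{Gr}, fix nonzero $\omega_1,\dots,\omega_{n-1}\in\oo$ and put
\[
A=\diag(-\omega_{n-1},\dots,-\omega_1,1),\qquad \psi(u(X))=\psi_0(\tr AX).
\]
By \eqref{conj}, $m(g,\lambda)$ fixes $\psi$ exactly when $gA\,{}^tg=\lambda A$. The corresponding group $\mathrm{GSO}(n)\subset L$ is called $Z_L$ in \cite{Gr}. Let $C$ be any closed subgroup of $K_L$ that fixes $\psi$. The case of \cite{Gr} is $C=Z_L(\oo)$, which is described there both as $Z_L\cap K$ and as $Z_L\cap\mathrm{SL}_{2n}(\oo)$. We allow either.

A \emph{Bessel functional} is an $R$-linear map $\LL:I\to R$ such that
\[
\LL(uc\,\phi)=\psi(u)^{-1}\LL(\phi)\qquad(u\in N,\ c\in C).
\]
The functional of \cite[Theorem 3.2]{Gr} is
\begin{equation}\label{defB}
\BB(\phi)=e^\nu\int_C\int_N\psi(u)\,\phi(uc)\,du\,dc ,
\end{equation}
with Haar measures normalized so that $\BB(\phi_1)=e^\nu$. The inner integral means the limit of the integrals over $u(S_j)$, where $S_j=\Sym_n(\pp^{-j})$. Section~\ref{sec:integral} shows that this sequence is eventually constant, that the normalization is possible, and that $\BB$ is a Bessel functional.

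Consider the following two conditions.
\begin{description}
\item[(Uniq)] Any two Bessel functionals are linearly dependent over $R$.
\item[(Trans)] $K_L=CJ_L$; that is, $C$ is transitive on the complete flags in $\mathbb F_q^{\,n}$.
\end{description}
Taking inverses shows that (Trans) is equivalent to $K_L=J_LC$.

\begin{theorem}[{\cite[Theorem 1.3]{Gr}}]\label{main}
Assume \textup{(Uniq)}. Then
\begin{equation}\label{goal}
\BB(\phi_1*h)=h\cdot e^\nu\qquad\text{for all }h\in\HH .
\end{equation}
In particular $\BB:I^J\to V_\ve$ is a map of left $\HH$-modules, where $h'\in\HH$ acts on $I^J$ by $\phi_1*h\mapsto\phi_1*h'h$.
\end{theorem}

\begin{theorem}\label{scope}
\begin{enumerate}
\item[\textup{(a)}] Identity \eqref{goal} holds if and only if \textup{(Trans)} holds.
\item[\textup{(b)}] Let $n=2$. If $\omega_1$ is a non-square and $Z_L=ZC$, as in \cite[\S3.1]{Gr}, then \eqref{goal} holds. For $C=Z_L\cap K$, it holds if and only if $\omega_1$ is a non-square modulo $\pp$.
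\item[\textup{(c)}] Let $n\ge3$. Then \textup{(Trans)}, \textup{(Uniq)} and \eqref{goal} all fail, for every choice of the $\omega_i$ and of $C$.
\end{enumerate}
\end{theorem}

\paragraph{Comparison with the wording of \cite{Gr}.}
Identity \eqref{goal} is the commutativity of the diagram in \cite[Theorem 1.3]{Gr}. Three conventions deserve comment.

First, \cite{Gr} has $e^{\rho_\ve^\vee}$ in place of $e^\nu$ in both \eqref{defB} and \eqref{goal}, where $\rho_\ve^\vee$ is half the sum of the coroots of the long positive roots. We have $\rho_\ve^\vee=\nu-z/2$, where $z(t)=t1_{2n}$. So that normalization adjoins a central element $e^{-z/2}$ and multiplies both sides of \eqref{goal} by it. The two statements are equivalent.

Second, (Uniq) is the uniqueness asserted in \cite[Theorem/Conjecture 1.2]{Gr}, in the form spelled out in \cite[\S3.2]{Gr}. The conjecture is first written with $Z_L$, which \cite[\S3.1]{Gr} takes to be $ZC$, with $Z$ acting by the central character. Remark~\ref{full} shows that nothing is lost by working with $C$.

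Third, we define Bessel functionals with $\psi^{-1}$ because that is how \eqref{defB} transforms. The element $m(1,-1)$ centralizes $C$ and inverts $N$, so uniqueness for $\psi$ and for $\psi^{-1}$ are equivalent.

\section{The Hecke identity}\label{sec:hecke}

\begin{proposition}\label{key}
Assume \textup{(Trans)}. Then every Bessel functional $\LL$ satisfies
\[
\LL(\phi_1*h)=e^{-\nu}\LL(\phi_1)\,(h\cdot e^\nu)\qquad(h\in\HH).
\]
\end{proposition}

\begin{proof}
Put $\Lambda(\phi)=\LL(a\phi)$. This functional is $C$-invariant, because $a$ is central in $L$. It also satisfies
\[
\Lambda(u(X)\phi)=\psi_0(-\pi^{-1}\tr AX)\,\Lambda(\phi).
\]
Since $A$ is integral, $\Lambda$ is $J_N$-invariant. Since $A_{nn}=1$, it transforms under $x_{-\alpha_n}(\oo)$ by a nontrivial character.

\emph{Step 1: $\Lambda$ is an eigenfunctional for $\HH_0$.}
Let $\phi\in I^J$. The group $K_i=J\cup Js_iJ$ contains $J$ with index $q+1$, and \eqref{conv} gives
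\[
\phi*(1+T_i)=\sum_{x\in K_i/J}x\phi .
\]
If $i<n$, the cosets have representatives in $K_L$, hence in $C$ by (Trans). So $\Lambda$ takes the value $(q+1)\Lambda(\phi)$ on this sum. If $i=n$, the sum is fixed by $K_n\supset x_{-\alpha_n}(\oo)$, so $\Lambda$ vanishes on it. In both cases $\Lambda(\phi*T_i)=\ve(T_i)\Lambda(\phi)$.

It follows that $\Lambda(\phi_1*rh_0)=\ve(h_0)\,r\,\Lambda(\phi_1)$ for $r\in R$ and $h_0\in\HH_0$. By (H2) and \eqref{induced},
\begin{equation}\label{step1}
\Lambda(\phi_1*h)=\Lambda(\phi_1)\,(h\cdot1)\qquad(h\in\HH).
\end{equation}

\emph{Step 2: convolution with $e^\nu$ turns $\Lambda$ back into $\LL$.}
We have $Ja^{-1}J=J_NJ_Pa^{-1}J=J_Na^{-1}J$. So for $\phi\in I^J$ each term of the sum \eqref{conv} for $\phi*1_{JaJ}$ has the form $xa^{-1}\phi$ with $x\in J_N$. On each such term, $\Lambda(xa^{-1}\phi)=\Lambda(a^{-1}\phi)=\LL(\phi)$. By (H3) there is therefore a constant $\kappa>0$ with
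\[
\LL(\phi)=\kappa\,\Lambda(\phi*e^\nu)\qquad(\phi\in I^J).
\]
Combining this with \eqref{step1} gives
\[
\LL(\phi_1*h)=\kappa\,\Lambda(\phi_1*he^\nu)=\kappa\,\Lambda(\phi_1)\,(h\cdot e^\nu).
\]
The case $h=1$ shows that $\kappa\Lambda(\phi_1)=e^{-\nu}\LL(\phi_1)$.
\end{proof}

\section{The Bessel integral and the proof of Theorem \ref{main}}\label{sec:integral}

Call $A'\in\Sym_n(F)$ \emph{regular} if $Y\mapsto YA'+A'\,{}^tY$ is a bijection from upper triangular matrices to symmetric matrices. This is the non-vanishing of a homogeneous polynomial in $A'$. The matrix $A$ is regular, because the $(i,j)$ entry of $YA+A\,{}^tY$ is $Y_{ij}A_{jj}$ for $i<j$ and $2Y_{ii}A_{ii}$ for $i=j$.

\begin{lemma}\label{stable}
If $A'$ is regular and $\phi\in I$, then
\[
\Phi_j(A')=\int_{S_j}\psi_0(\tr A'X)\,\phi(u(X))\,dX\in R
\]
is independent of $j$ for large $j$.
\end{lemma}

\begin{proof}
Let $b\in\GL_n(\oo)$ be upper triangular and so close to $1$ that $m(b,1)$ fixes $\phi$. Since $\phi$ is also left invariant under $B\cap K$, \eqref{conj} gives $\phi(u({}^tbXb))=\phi(u(X))$. Changing variables, we get $\Phi_j(bA'\,{}^tb)=\Phi_j(A')$ for all $j$.

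By regularity and the inverse function theorem, these matrices $bA'\,{}^tb$ cover $A'+\Sigma$ for some lattice $\Sigma\subset\Sym_n(F)$ independent of $j$. So $\Phi_j(A')$ equals the average of $\Phi_j$ over $A'+\Sigma$. Averaging replaces the domain of integration by $S_j\cap\Sigma^\perp$, where $\Sigma^\perp$ is the dual lattice for the trace form. For large $j$ this domain is $\Sigma^\perp$.
\end{proof}

Call $k=m(g,\lambda)\in K_L$ regular if $A_k=\lambda^{-1}gA\,{}^tg$ is regular. This is the non-vanishing of a polynomial in $g$, and it holds at $k=1$. Hence the regular elements are dense in $K_L$. For regular $k$ put
\[
\LL_k(\phi)=\int_C\int_N\psi(u)\,\phi(kuc)\,du\,dc .
\]
The substitution $u=k^{-1}u(X)k$ turns the inner integral into that of Lemma~\ref{stable}, for the matrix $A_k$ and the vector $kc\phi$. Only finitely many vectors $kc\phi$ occur, so $\LL_k(\phi)$ is a well-defined element of $R$. Translation in $u$ and $c$ shows that $\LL_k$ is a Bessel functional, since $C$ fixes $\psi$.

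We need its values on the $K_L$-translates of $\phi_1$. Let $l\in K_L$ and $u\in N$. If $lu\in BJ\subset PJ_N$, then $u\in J_N$, and therefore $l\in BJ\cap K=J$. Thus $\phi_1(lu)$ is $1$ when $l\in J_L$ and $u\in J_N$, and is $0$ otherwise. Since $K_L$ normalizes $J_N$ and $\psi$ is trivial on $J_N$, we obtain
\begin{equation}\label{values}
\LL_k(l\phi_1)=\vol(J_N)\,\vol\{c\in C: kcl\in J_L\}\qquad(l\in K_L).
\end{equation}
The set on the right is open in $C$, so its volume is positive whenever it is nonempty. In particular $\LL_1(\phi_1)>0$. We normalize the measures so that $\LL_1(\phi_1)=1$. Then $\BB=e^\nu\LL_1$ is a Bessel functional with $\BB(\phi_1)=e^\nu$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K_L\ne J_LC$. The complement of $J_LC$ is a union of $J_L$-cosets, so it is open and contains a regular element $k$. By \eqref{values},
\[
\LL_1(\phi_1)=1,\qquad \LL_k(\phi_1)=0,\qquad \LL_k(k^{-1}\phi_1)>0 .
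\]
So $\LL_1$ and $\LL_k$ are linearly independent. Hence (Uniq) implies (Trans). Proposition~\ref{key}, applied to $\BB$, now gives \eqref{goal}.
\end{proof}

\section{The exact scope of the theorem}

Nothing in this section is needed for the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Theorem \ref{scope}]
(a) Proposition~\ref{key} shows that (Trans) implies \eqref{goal}. For the converse let $W_L=\langle s_1,\dots,s_{n-1}\rangle$, and take $h=\sum_{w\in W_L}1_{JwJ}$, the characteristic function of the group $K_LJ$. Then $\phi_1*h=\sum_{l\in K_L/J_L}l\phi_1$. If $l\in CJ_L$, then $\BB(l\phi_1)=e^\nu$ by $C$-invariance. Otherwise $\BB(l\phi_1)=0$ by \eqref{values}. Hence
\[
\BB(\phi_1*h)=|CJ_L/J_L|\,e^\nu .
\]
By the Bernstein relation \cite{HKP}, $T_i$ commutes with $e^\mu$ whenever $s_i\mu=\mu$. So $T_i\cdot e^\nu=qe^\nu$ for $i<n$, and
\[
h\cdot e^\nu=\sum_{w\in W_L}q^{\ell(w)}e^\nu=|K_L/J_L|\,e^\nu .
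\]
Thus \eqref{goal} forces $CJ_L=K_L$.

(c) Consider the quadratic form $Q(y)=yA\,{}^ty$ on row vectors. For $m(g,\lambda)\in C$ we have $Q(yg)=\lambda Q(y)$ with $\lambda\in\oo^\times$. For $m(g,\lambda)\in J_L$, the last row of $g$ is congruent modulo $\pp$ to a unit multiple of $(0,\dots,0,1)$, and $Q(0,\dots,0,1)=1$. So $Q$ takes a unit value on the last row of $g$ whenever $m(g,\lambda)\in J_LC$.

Every primitive vector in $\oo^n$ is the last row of an element of $\GL_n(\oo)$. Hence, for any $n$, (Trans) implies that $Q$ has no nontrivial zero over $\mathbb F_q$. But every quadratic form in at least three variables over a finite field has a nontrivial zero, by Chevalley's theorem \cite[Ch.~I, \S2]{Se}. So (Trans) fails for $n\ge3$. Then \eqref{goal} fails by (a), and (Uniq) fails by Theorem~\ref{main}.

(b) For $n=2$, the group $Z_L$ consists of the $m(g,\det g)$ with
\[
g=\begin{pmatrix}x&\omega_1y\\y&x\end{pmatrix},\qquad \det g=x^2-\omega_1y^2\neq0 .
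\]
If $\omega_1$ is a non-square, the first column of $g$ is an arbitrary nonzero vector, so $Z_L$ is transitive on $\mathbb P^1(F)$. If also $Z_L=ZC$, then $C$ is transitive on $\mathbb P^1(F)$, hence on $\mathbb P^1(\mathbb F_q)$. This is (Trans).

If $\omega_1$ is a non-square modulo $\pp$, then $\det g$ is a unit for every primitive $(x,y)$. So $Z_L=Z(Z_L\cap K)$, and the previous paragraph applies to $C=Z_L\cap K$. If $\omega_1$ is a square modulo $\pp$, possibly zero, then $Q$ has a nontrivial zero over $\mathbb F_q$, and (Trans) fails.
\end{proof}

\begin{remark}[The full group $Z_L$]\label{full}
Let $C=Z_L(\oo)$ in either sense. When $Z_L=ZC$, equivariance under $Z_L$ (with $Z$ acting by the central character) is the same as invariance under $C$. The equality $Z_L=ZC$ is stated in \cite[\S3.1]{Gr}. It does not hold for every $A$, but it must hold if $\BB$ is to be equivariant under $Z_L$ at all.

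Indeed, suppose that $y\in Z_L$ transforms $\BB$ by an invertible scalar. For $j\ge1$ let $K(j)$ be the principal congruence subgroup, and let $f_j\in I$ be supported on $BK(j)$ and equal to $1$ on $K(j)$. The computation leading to \eqref{values} gives $\BB(f_j)\ne0$, so $\BB(y^{-1}f_j)\neq0$. By the Iwahori factorization of $K(j)$, the compact set $Cy^{-1}$ then meets $BK(j)$. These closed sets decrease to $B$, so some $cy^{-1}=m(g,\lambda)$ lies in $B$. In the equation $gA=\lambda A\,{}^tg^{-1}$ the left side is upper triangular and the right side is lower triangular. So $g$ is diagonal with $g_{ii}^2=\lambda$. Thus $cy^{-1}$ is a scalar times a matrix of signs, and $y\in ZC$.

The equality $Z_L=ZC$ does occur for $n=3$. Take $\omega_1$ a non-square modulo $\pp$ and $\omega_2=\pi$. Every similitude factor is a square, because $n$ is odd, and every isometry preserves the lattice $\{y\in F^3:Q(y)\in\oo\}=\oo^3$. For these data Theorem~\ref{scope}(c) disproves the uniqueness conjecture of \cite{Gr}, whether it is written with $Z_L$ or with $Z_L(\oo)$.
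\end{remark}

\begin{remark}[Other groups]
The proof of Proposition~\ref{key} applies without change to a standard Levi subgroup $L$ of any split reductive group, with $N$ the opposite unipotent radical. Besides (Trans), it needs only the following.
\begin{itemize}
\item $\langle\alpha,\nu\rangle=0$ and $\ve(T_{s_\alpha})=q$ for the simple roots $\alpha$ of $L$.
\item $\langle\alpha,\nu\rangle=1$ and $\ve(T_{s_\alpha})=-1$ for the other simple roots.
\item The character $u\mapsto\psi(aua^{-1})$ is trivial on $J_N$, and is nontrivial on $x_{-\alpha}(\oo)$ for each simple root $\alpha$ outside $L$.
\end{itemize}
For adjoint groups, the choices $L=G$, $L=T$ and $L=\GL(1)^{n-1}\times\SO(3)\subset\SO(2n+1)$ recover the identities of \cite[Theorems 1--3]{BBF} for the spherical, Whittaker and unramified non-split Bessel functionals.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBF} B. Brubaker, D. Bump and S. Friedberg, \emph{Matrix coefficients and Iwahori--Hecke algebra modules}, Adv. Math. 299 (2016); arXiv:1507.07572.

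\bibitem{BBL} B. Brubaker, D. Bump and A. Licata, \emph{Whittaker functions and Demazure operators}, J. Number Theory 146 (2015); arXiv:1111.4230.

\bibitem{BFF} D. Bump, S. Friedberg and M. Furusawa, \emph{Explicit formulas for the Waldspurger and Bessel models}, Israel J. Math. 102 (1997).

\bibitem{CaSh} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. 41 (1980).

\bibitem{CS1} K. Y. Chan and G. Savin, \emph{Iwahori component of the Gelfand--Graev representation}, Math. Z. 288 (2018).

\bibitem{CS2} K. Y. Chan and G. Savin, \emph{Iwahori component of Bessel model spaces}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1806.04125.

\bibitem{Gr} W. Grodzicki, \emph{The non-split Bessel model on $\GSp(2n)$ as an Iwahori--Hecke algebra module}, arXiv:1701.01174.

\bibitem{HKP} T. Haines, R. Kottwitz and A. Prasad, \emph{Iwahori--Hecke algebras}, J. Ramanujan Math. Soc. 25 (2010); arXiv:math/0309168.

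\bibitem{Luo1} Y. Luo, \emph{Iwahori component of the Gelfand--Graev representation for reductive groups}, arXiv:2607.17163.

\bibitem{Luo2} Y. Luo, \emph{A tale of two idempotents: Casselman--Shalika and spherical genericity}, arXiv:2607.28354.

\bibitem{NPS} M. E. Novodvorsky and I. I. Piatetski-Shapiro, \emph{Generalized Bessel models for the symplectic group of rank 2}, Mat. Sb. 90 (1973).

\bibitem{Se} J.-P. Serre, \emph{A Course in Arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem{Wa} J.-L. Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad, 2e partie: extension aux repr\'esentations temp\'er\'ees}, Ast\'erisque 346 (2012).

\end{thebibliography}
\end{document}
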